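# Törnquist's theorem does not lift: complexity reduction in the projective hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Törnquist proved that if there is a $\boldsymbol\Sigma^1_2$ mad family, then there is a $\boldsymbol\Pi^1_1$ one. Fischer, Khomskii, Li and Millhouse asked whether such reductions are provable in ZFC at higher levels. We show that, for mad families and towers, they are not. If ZFC is consistent, then it is consistent that there is a lightface $\Delta^1_3$ mad family but no $\boldsymbol\Pi^1_2$ mad family. Relative to large cardinals, the reduction can fail at any prescribed higher level. In contrast, we prove in ZFC that the reduction holds at every level for maximal linear towers, and that a $\boldsymbol\Sigma^1_2$ Hamel basis yields a coanalytic one.

## 1. Introduction

A *mad family* is an infinite maximal almost disjoint subfamily of $[\omega]^\omega$. A *linear tower* is a subfamily of $[\omega]^\omega$ linearly ordered by $\supseteq^*$, and a *tower* is one that is well-ordered by $\supseteq^*$. Either is *maximal* if it has no infinite pseudo-intersection.

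### Previous results

Mathias [Ma] proved that no mad family is analytic. Miller [Mi] constructed coanalytic mad families and Hamel bases in $L$. Törnquist [T1] proved in ZFC that a $\boldsymbol\Sigma^1_2$ mad family yields a $\boldsymbol\Pi^1_1$ one, and Fischer and Schilhan [FS] proved the analogue for towers. There can be a $\Pi^1_2$ mad family with $\mathfrak b=\mathfrak c=\aleph_2$ [FZ], and there can be no projective mad family at all [T2, HS].

The best result on reduction at higher levels is due to Fischer, Khomskii, Li and Millhouse [FKLM]. Their principle $\boldsymbol\Pi^1_n$-FP (*functional projection*) says that every $\boldsymbol\Sigma^1_{n+1}$ set is the domain of a function with $\boldsymbol\Pi^1_n$ graph. They show that it gives the reduction from $\boldsymbol\Sigma^1_{n+1}$ to $\boldsymbol\Pi^1_n$ for mad families, towers and several other objects, and that it holds in $L[U]$. Kanovei and Lyubetsky had shown that it holds in $L$ and can fail; see [FKLM, §1].

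Section 5 of [FKLM] asks two questions.

1. Do these reductions hold in ZFC, or can one of them fail?
2. Does FP give a reduction for Hamel bases? This was open even for $n=1$, where FP is a theorem.

### New results

Section 2 defines *$n$-suitable* ground models. The model $L$ is $2$-suitable, $L[U]$ is $3$-suitable, and $M_{n-2}$ is $n$-suitable.

**Theorem A.** *Let $n\ge2$ and let $V$ be $n$-suitable.*

1. *In some ccc extension of $V$ there is a lightface $\Delta^1_{n+1}$ mad family, and no mad family belongs to the $\sigma$-algebra generated by the $\boldsymbol\Sigma^1_n$ sets.*
2. *In some ccc extension of $V$ there is a lightface $\Sigma^1_{n+1}$ maximal tower, and no maximal tower belongs to that $\sigma$-algebra.*

**Corollary B.** *If ZFC is consistent, then so is ZFC + "there is a $\Delta^1_3$ mad family but no $\boldsymbol\Pi^1_2$ mad family". For each $n\ge3$, the same holds for $\Delta^1_{n+1}$ and $\boldsymbol\Pi^1_n$, relative to $n-2$ Woodin cardinals with a measurable above them. For $n=3$, one measurable suffices.*

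**Theorem C (ZFC).** *Let $n\ge1$.*

1. *If there is a $\boldsymbol\Sigma^1_{n+1}$ maximal linear tower, then there is a $\boldsymbol\Pi^1_n$ one.*
2. *If there is a $\boldsymbol\Sigma^1_2$ Hamel basis, then there is a $\boldsymbol\Pi^1_1$ one.*
3. *$\boldsymbol\Sigma^1_{n+1}$-uniformization implies $\boldsymbol\Pi^1_n$-FP.*

### Method and credit

We build a mad family $A$ in a ground model, together with an iteration that codes the members of $A$ one at a time. Every tail of this iteration becomes $\sigma$-centered in the final model. Martin's axiom for $\sigma$-centered posets then produces many copies of any new member of a $\boldsymbol\Pi^1_n$ set. As a result, a $\boldsymbol\Pi^1_n$ almost disjoint family is destroyed permanently once we diagonalize an ultrafilter disjoint from it. The main difficulty is to do this while keeping $A$ maximal, and Lemma 9 resolves it.

The coding combines Galvin's colouring [Ga] with almost disjoint coding as used by Harrington [Ha]. Lemma 9 adapts the ultrafilter constructions of Brendle [Br] and Guzmán–Kalajdzievski [GK] to a different preservation property. The use of an ultrafilter to make two copies of a set intersect appears in Horowitz–Shelah [HS].

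## 2. Ground models

We identify subsets of $\omega$ with their characteristic functions and put $\mathrm{Fin}=[\omega]^{<\omega}$. The projection of the body of a tree $T$ is $\operatorname{proj}[T]$.

A subset of a poset is *centered* if each of its finite subsets has a lower bound in the poset. The axiom $\mathrm{MA}_\sigma$ says that every $\sigma$-centered poset has a filter meeting any given $\aleph_1$ dense sets. It suffices to verify this for posets of size at most $\aleph_1$, and it implies $\mathfrak p\ge\aleph_2$.

All iterations have finite support, and $\mathbb P/G_\alpha=\{p\in\mathbb P:p{\restriction}\alpha\in G_\alpha\}$.

**Definition.** Let $n\geq 2$. A model $V$ of ZFC + GCH is *$n$-suitable* if:

* **(G1)** its reals have a lightface $\Sigma^1_n$-good well-order of type $\omega_1$;
* **(G2)** for each $\Sigma^1_n$ formula $\varphi$ there is a tree $T\in V$ on $\omega\times\lambda$, for some ordinal $\lambda$, such that $\operatorname{proj}[T]=\{x:\varphi(x)\}$ in $V$ and in every extension by a ccc poset of size at most $\aleph_2$.

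The following examples are standard.

* $L$ is $2$-suitable, by the theorems of Gödel and Addison and the Shoenfield tree.
* $L[U]$ is $3$-suitable, by Silver's theorems and the Martin–Solovay tree [Ka, §§15, 19, 20].
* For $k\ge1$, the model $M_k$ is $(k+2)$-suitable. It satisfies GCH and (G1) by [St1]. It has $k-1$ Woodin cardinals with a measurable above them, so its $\boldsymbol\Pi^1_k$ sets are homogeneously Suslin [MS]. The iterated Martin–Solovay construction then gives trees for $\Sigma^1_{k+2}$ formulas that are correct in all small forcing extensions; see [St2].

Thus Corollary B follows from Theorem A. Fix an $n$-suitable $V$ until the end of Section 7.

A relation on $\omega_1$ is *$\Delta^1_n$ in the codes* if the tuples from $\mathrm{WO}$ that code members, and those that code nonmembers, both form lightface $\Sigma^1_n$ sets. The ordinal coded by $w\in\mathrm{WO}$ is $|w|$.

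**Lemma 1.** *Let $N$ be an extension of $V$ by a ccc poset of size at most $\aleph_2$.*

*(a) In $N$, every $\boldsymbol\Sigma^1_n$ set is $\aleph_1$-Suslin.*

*(b) A relation on $\omega_1$ that is $\Delta^1_n$ in the codes in $V$ remains so in $N$.*

*Proof.* (a) Take $T$ as in (G2). For countable $C\subseteq\lambda$, let $T{\restriction}C$ consist of the nodes that use only ordinals from $C$. By CH there are at most $\aleph_1$ such trees up to relabelling the ordinals. Let $E$ be the union of one set $C$ for each type. Every branch of $T$ in $N$ is a branch of $T{\restriction}C$ for some countable $C\in V$, by ccc. Hence $\operatorname{proj}[T]=\operatorname{proj}[T{\restriction}E]$ in $N$. Real parameters are handled by taking sections.

(b) By (G2), $\Sigma^1_n$ formulas are absolute between $V$ and $N$. Close the two defining formulas under isomorphism of well-orders; they remain $\Sigma^1_n$. Since $\omega_1$ is preserved, every tuple of codes in $N$ satisfies the appropriate formula. By absoluteness, none satisfies both. ∎

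**Lemma 2.** *In $V$ there are the following objects, each $\Delta^1_n$ in the codes:*

* *a sequence $\langle d_\xi:\xi<\omega_1\rangle$ of pairwise almost disjoint infinite subsets of $\omega$;*
* *an order $\prec$ on $\omega_1$ isomorphic to the tree $2^{<\omega_1}$;*
* *a graph $\Gamma$ on $\omega_1$ with the following property.*

$(*)$ *If $F_i$ $(i<\omega_1)$ are pairwise disjoint finite sets of vertices and $E_i\subseteq F_i$, then there are $i\ne j$ such that for all $s\in F_i$ and $t\in F_j$,*
$$s\mathrel\Gamma t\iff s\in E_i .$$

*Proof.* We construct $\Gamma$. By CH, list as $\langle\mathcal E_\eta:\eta<\omega_1\rangle$ all countably infinite sets of pairs $(F,E)$ in which $E\subseteq F$ and the $F$'s are pairwise disjoint nonempty finite subsets of $\omega_1$.

We recursively choose the set $\Gamma_\beta\subseteq\beta$ of neighbours of $\beta$ below $\beta$. For finite $u$ put
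$$\mathcal E_\eta^u=\{(F,E)\in\mathcal E_\eta:\Gamma_t\cap F=E\text{ for all }t\in u\}.$$
At step $\beta$ consider each finite $u\subseteq\beta$ and each $\eta<\beta$ such that all the $F$'s of $\mathcal E_\eta$ are subsets of $\beta$. We require that if $\mathcal E^u_\eta$ is infinite, then so is $\mathcal E_\eta^{u\cup\{\beta\}}$. These are countably many comeager conditions on $\Gamma_\beta\in2^\beta$, so they can be met.

To check $(*)$, we may assume that every $F_i$ is nonempty. Let $\mathcal E_\eta=\{(F_i,E_i):i<\omega\}$. Choose $j$ such that $F_j$ lies above $\eta$ and above all $F_i$ with $i<\omega$. Induction along $F_j$ shows that $\mathcal E_\eta^{F_j}$ is infinite, and any of its members gives the required $i$.

The three objects, and the list of the $\mathcal E_\eta$, are obtained by recursions of length $\omega_1$. Each step picks a hereditarily countable set satisfying a $\Delta_1$ condition on the earlier choices. Always pick the one with the least code in the well-order of (G1). The usual computation with a good well-order [Ad] shows that the results are $\Delta^1_n$ in the codes. ∎

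Using the bijection $(\xi,m)\mapsto\omega\cdot\xi+m$, we regard $\Gamma$ as a graph on $\omega_1\times\omega$. Fix in $V$ distinct cofinal branches $X_\beta\subseteq\omega_1$ of $\prec$, for $\beta<\omega_2$.

Let $V_0=V[G^0]$, where $G^0$ is generic for the usual iteration $\mathbb P^0$, of length $\omega_2$, of $\sigma$-centered posets of size at most $\aleph_1$ that forces
$$\mathrm{MA}_\sigma+2^{\aleph_0}=2^{\aleph_1}=\aleph_2 .$$
Property $(*)$ persists in $V_0$ because $\mathbb P^0$ is Knaster. Indeed, given names for the pairs $(F_i,E_i)$, choose below any condition a condition deciding each pair. Uncountably many of these conditions are pairwise compatible. Apply $(*)$ in $V$ to the values they decide, and take a common extension of the two resulting conditions.

## 3. Coding

For $S\subseteq\omega_1\times\omega$, let $\mathbb C(S)$ consist of the finite sets $p\subseteq\omega\times S$ all of whose sections $p_l=\{s:(l,s)\in p\}$ are $\Gamma$-cliques. Order it by reverse inclusion.

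This poset adds cliques $Z_l\subseteq S$, for $l<\omega$, such that every finite clique in $S$ is contained in some $Z_l$. In any model containing this sequence, $\mathbb C(S)$ is $\sigma$-centered. To see this, assign to $p$ a finite function sending each $l$ with $p_l\neq\emptyset$ to some $l'$ with $p_l\subseteq Z_{l'}$. The union of finitely many conditions with the same function is a condition.

Call an iteration $\mathbb P$ of length at most $\omega_2$ *tame* if at each stage $\beta$ one of the following holds:

* the iterand is forced to be $\sigma$-centered, as witnessed by a name $\dot\sigma_\beta$ for a map into $\omega$ with centered fibres;
* $\beta$ is a *coding stage*, and the iterand is $\mathbb C(S_\beta)$ for a set $S_\beta$ in the model over which we iterate.

A condition $p$ is *determined* if, for each $\beta$ in its support, $p{\restriction}\beta$ decides $\dot\sigma_\beta(p(\beta))$ in the first case and decides $p(\beta)$ in the second. Write $\bar p(\beta)$ for the decided value. Induction on the maximum of the support shows that determined conditions are dense. Choosing lower bounds coordinate by coordinate gives the following fact.

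$(\dagger)$ *Let $p_1,\dots,p_k$ be determined, and let $r\in\mathbb P_\alpha$ extend every $p_i{\restriction}\alpha$. Suppose that for each $\beta\ge\alpha$ the values $\bar p_i(\beta)$ that are defined are equal if $\beta$ is not a coding stage, and have union in $\mathbb C(S_\beta)$ if it is. Then the $p_i$ have a common extension $q$ with $q{\restriction}\alpha=r$.*

**Lemma 3.** *Let $G$ be generic for a tame iteration $\mathbb P$ over $V$ or over $V_0$. Let $N$ be an outer model of the extension in which $\mathfrak c\ge\aleph_2$. Then every quotient $\mathbb P/G_\alpha$ is $\sigma$-centered in $N$.*

*Proof.* Determined conditions are dense in the quotient. In $N$, partition each $\mathbb C(S_\beta)$ into countably many centered sets. For determined $p$, replace $\bar p(\beta)$ at each coding stage by the index of its piece. This gives a finite partial function $p^*$ from $\omega_2$ to $\omega$.

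By the Hewitt–Marczewski–Pondiczery theorem, there are functions $f_k:\omega_2\to\omega$, for $k<\omega$, such that every finite partial function is contained in some $f_k$. By $(\dagger)$, the determined $p\in\mathbb P/G_\alpha$ with $p^*\subseteq f_k$ form a centered set. ∎

**Lemma 4.** *Over $V_0$, every tame iteration is ccc. It forces that every uncountable $\Gamma$-clique has uncountable intersection with some $S_\beta$.*

*Proof.* Let $p_i$, for $i<\omega_1$, be determined. Thin out so that their supports form a $\Delta$-system with root $\rho$, and so that $\bar p_i(\beta)$ is independent of $i$ at each noncoding $\beta\in\rho$.

Let $H_i$ be the finite set of vertices mentioned by $\bar p_i$ at coding stages in $\rho$. Thin out so that the $H_i$ form a $\Delta$-system with root $H$, and so that $\bar p_i(\beta)\cap(\omega\times H)$ is independent of $i$ at those stages. Put $E_i=H_i\setminus H$.

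By $(\dagger)$, if every vertex of $E_i$ is adjacent to every vertex of $E_j$, then $p_i$ and $p_j$ are compatible. So $(*)$, applied with $F_i=E_i$, proves the ccc.

Now suppose that $p$ forces $\dot Z$ to be an uncountable clique that meets every $S_\beta$ countably. Choose distinct vertices $t_i$ and determined $p_i\le p$ with $p_i\Vdash t_i\in\dot Z$, for $i<\omega_1$. Thin out as above.

By ccc, each $S_\beta$ contains only countably many $t_i$. So we may assume $t_i\notin S_\beta$ for all coding $\beta\in\rho$, and hence $t_i\notin E_i$. After thinning again, the sets $F_i=E_i\cup\{t_i\}$ are pairwise disjoint. By $(*)$ there are $i\ne j$ such that $p_i,p_j$ are compatible and $t_i,t_j$ are not adjacent. This is a contradiction. ∎

For $a\subseteq\omega$ put $\hat a=\{2k:k\in a\}\cup\{2k+1:k\notin a\}$. We say that stage $\beta$ *codes* $a$ if $S_\beta=X_\beta\times\hat a$.

**Proposition 5.** *Let $N$ be an extension of $V_0$ by a tame iteration of size at most $\aleph_2$ in which each coding stage $\beta$ codes a set $a_\beta\in V_0$. If $N\models\mathrm{MA}_\sigma$, then the set of all the $a_\beta$ is lightface $\Sigma^1_{n+1}$ in $N$.*

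*Proof.* Work in $N$. We claim that $a$ is one of the $a_\beta$ if and only if there are pairs $(\xi_\gamma,g_\gamma)\in\omega_1\times\omega^\omega$, for $\gamma<\omega_1$, such that for all $\gamma<\delta$,
$$\xi_\gamma\prec\xi_\delta\quad\text{and}\quad\forall m\in\hat a\ \bigl(g_\gamma(m)=g_\delta(m)\Rightarrow(\xi_\gamma,m)\mathrel\Gamma(\xi_\delta,m)\bigr).\tag{1}$$

If $a=a_\beta$, enumerate $X_\beta$ in $\prec$-increasing order. For $m\in\hat a$, let $g_\gamma(m)$ be the index of a clique added at stage $\beta$ that contains $(\xi_\gamma,m)$.

Conversely, assume (1), and let $Z=\{\xi_\gamma:\gamma<\omega_1\}$. For $m\in\hat a$, the set $Z\times\{m\}$ contains an uncountable clique. By Lemma 4, there is a coding stage $\beta$ such that $m\in\hat a_\beta$ and $Z\cap X_\beta$ is uncountable. Since $Z$ is a chain, $Z\subseteq X_\beta$. Distinct branches have countable intersection, so $\beta$ does not depend on $m$. Thus $\hat a\subseteq\hat a_\beta$, and $a=a_\beta$.

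It remains to compute the complexity. For $u\subseteq\omega$ and $\gamma<\omega_1$, put
$$u^\gamma=\{l<\omega:u\cap d_{\omega\cdot\gamma+l}\text{ is finite}\}.$$
By Solovay's almost disjoint coding, which needs only $\mathrm{MA}_\sigma$, every $\omega_1$-sequence of subsets of $\omega$ has the form $\langle u^\gamma:\gamma<\omega_1\rangle$. So $a$ is one of the $a_\beta$ if and only if there is $u$ such that:

> for all $v,v',x,x'$, if $v,v'\in\mathrm{WO}$, $|v|<|v'|$, $x=u^{|v|}$ and $x'=u^{|v'|}$, then $x,x'$ code pairs $(w,g),(w',g')\in\mathrm{WO}\times\omega^\omega$ such that $(|w|,g)$ and $(|w'|,g')$ are related as in (1).

By Lemmas 1(b) and 2, the hypothesis of this implication is $\Sigma^1_n$ and its conclusion is $\Pi^1_n$. The whole statement is therefore $\Sigma^1_{n+1}$. ∎

## 4. Copying members of simple sets

A *simple code* is a sequence $\tau=(T,T_0,T_1,\dots)$ of trees on $2\times\omega_1$. It defines the *simple set*
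$$B_\tau=\bigl\{y\subseteq\omega:\{k:y\in\operatorname{proj}[T_k]\}\in\operatorname{proj}[T]\bigr\}.$$
Membership in $B_\tau$ is absolute between transitive models of ZFC containing $\tau$, by the absoluteness of well-foundedness.

Every subset of $\mathcal P(\omega)$ in the $\sigma$-algebra generated by the $\aleph_1$-Suslin sets is simple: take $\operatorname{proj}[T]$ to be the appropriate Borel set. By Lemma 1(a), the nonexistence claims of Theorem A need only be proved for simple sets.

**Lemma 6.** *Let $W\subseteq N$ be transitive models of ZFC with the same $\omega_1$. In $W$, let $\tau$ be a simple code, let $\mathbb Q$ be a poset, and suppose $p\Vdash_{\mathbb Q}\dot y\in B_\tau$. Then there is a family $\mathcal D\in W$ of at most $\aleph_1$ sets, open and dense below $p$, such that for every filter $F\in N$ that contains $p$ and meets them,*
$$\dot y^F:=\{m:\exists q\in F\ (q\Vdash m\in\dot y)\}\in B_\tau .$$

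*Proof.* Choose names $\dot x\subseteq\omega$, $\dot f,\dot f_k\in\omega_1^\omega$ and $\dot\rho_k:\omega_1^{<\omega}\to\mathrm{Ord}$ such that $p$ forces the following:

* $(\dot x,\dot f)\in[T]$;
* if $k\in\dot x$, then $(\dot y,\dot f_k)\in[T_k]$;
* if $k\notin\dot x$, then $\dot\rho_k$ strictly decreases along the tree $\{s:(\dot y{\restriction}|s|,s)\in T_k\}$.

For each single value of $\dot y$, $\dot x$, $\dot f$, $\dot f_k$ or $\dot\rho_k$, put into $\mathcal D$ the set of conditions below $p$ that decide it. A failure of one of the three assertions would be witnessed by finitely many values, and a single member of $F$ decides all of those. So the evaluations by $F$ satisfy the three assertions, which gives $\dot y^F\in B_\tau$. ∎

**Lemma 7.** *In the situation of Lemma 6, suppose also that $N\models\mathrm{MA}_\sigma$, that $\mathbb Q$ is $\sigma$-centered in $N$, and that $p\Vdash\dot y\notin W$. Then $B_\tau$ has a nonempty perfect subset in $N$.*

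*Proof.* Let $\mathbb Q^*$ consist of the tuples $\langle q_s:s\in2^k\rangle$ with $k<\omega$ and $q_s\le p$. A tuple $\langle q'_t:t\in2^{k'}\rangle$ extends it if $k'\ge k$ and $q'_t\le q_{t\restriction k}$ for all $t$. This poset is $\sigma$-centered in $N$.

For each $D\in\mathcal D$, the tuples with all entries in $D$ are dense. For each $l$, so are the tuples with $k\ge l$ in which any two entries decide some bit of $\dot y$ differently. The latter holds because no $q\le p$ decides all bits of $\dot y$.

Take a filter meeting these sets. For $x\in2^\omega$, the entries $q_{x\restriction k}$ of its members generate a filter $F_x$ on $\mathbb Q$. The map $x\mapsto\dot y^{F_x}$ is a continuous injection of $2^\omega$ into $B_\tau$. ∎

## 5. The preservation theorem

Let $I\subseteq\mathcal P(\omega)$ contain $\mathrm{Fin}$, be closed under finite unions, and omit $\omega$. The Mathias poset $\mathbb M(I)$ is $\mathrm{Fin}\times I$, where
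$$(s',e')\le(s,e)\iff s'\supseteq s,\quad e'\supseteq e,\quad(s'\setminus s)\cap e=\emptyset.$$
It is $\sigma$-centered, and it adds an infinite set almost disjoint from every member of $I$. Call such an $I$ a *base* if $|I|\le\aleph_1$.

A family $\mathcal X\subseteq\mathrm{Fin}$ is *$I$-large* if every $e\in I$ is disjoint from some $v\in\mathcal X$. A set $c\subseteq\omega$ *catches* $\mathcal X$ if for every $k<\omega$ some $v\in\mathcal X$ is contained in $c\setminus k$.

Work in $V_0$. List all bases as $\langle J_\eta:\eta<\omega_2\rangle$ and all subsets of $\mathrm{Fin}$ as $\langle\mathcal X_\eta:\eta<\omega_2\rangle$. Fix $\pi:\omega_2\to\omega_2$ such that every fibre is stationary and $\pi(\xi)<\xi$ for $\xi>0$. Put $I_\xi=J_{\pi(\xi)}$.

Applying $\mathrm{MA}_\sigma$ to $\mathbb M(I_\xi)$, choose an infinite $c_\xi\subseteq\omega$ that is almost disjoint from every member of $I_\xi$ and catches every $I_\xi$-large $\mathcal X_\eta$ with $\eta<\xi$.

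Say that $\xi$ *handles* $\mathcal X$ if either $\mathcal X$ is not $I_\xi$-large or $c_\xi$ catches $\mathcal X$. This is absolute. Call a ccc extension $W$ of $V_0$ *catching* if every $\mathcal X\subseteq\mathrm{Fin}$ in $W$ is handled by all $\xi$ in some club subset of $\omega_2$. Thus $V_0$ is catching.

We use the standard fact that, for a ccc poset, every name for a club in $\omega_2$ is forced to contain a fixed ground-model club.

**Lemma 8.** *(a) An extension of a catching model by a ccc poset of size at most $\aleph_1$ is catching.*

*(b) Let $\mathbb P_\alpha$ be a ccc iteration over $V_0$ of limit length. If all its proper initial segments force the extension to be catching, then so does $\mathbb P_\alpha$.*

*Proof.* (a) Given a name $\dot{\mathcal X}$ and a condition $q$, let
$$\mathcal X^q=\{v:\exists r\le q\ (r\Vdash v\in\dot{\mathcal X})\}.$$
Club many $\xi$ handle all the $\mathcal X^q$. Fix such a $\xi$, and suppose $p$ forces that $\dot{\mathcal X}$ is $I_\xi$-large. For every $q\le p$, the family $\mathcal X^q$ is $I_\xi$-large, so $c_\xi$ catches it. By density, $p$ forces that $c_\xi$ catches $\dot{\mathcal X}$.

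(b) If $\operatorname{cf}\alpha>\omega$, every real appears at an earlier stage. Otherwise let $\langle\alpha_j:j<\omega\rangle$ be cofinal in $\alpha$. Given $\dot{\mathcal X}$, let $\dot{\mathcal X}^j$ be the $\mathbb P_{\alpha_j}$-name for
$$\{v:\exists q\in\mathbb P_\alpha/G_{\alpha_j}\ (q\Vdash_{\mathbb P_\alpha} v\in\dot{\mathcal X})\}.$$
There is a club in $V_0$ whose members are forced to handle every $\dot{\mathcal X}^j$. Let $\xi$ belong to it.

Suppose $p$ forces that $\dot{\mathcal X}$ is $I_\xi$-large and has no member contained in $c_\xi\setminus k$. Choose $j$ with $p\in\mathbb P_{\alpha_j}$, and take a generic containing $p$. Then $\mathcal X^j\supseteq\mathcal X$ is $I_\xi$-large, so it has a member $v\subseteq c_\xi\setminus k$. A condition $q$ witnessing $v\in\mathcal X^j$ is compatible with $p$, a contradiction. ∎

**Lemma 9.** *Let $W$ be catching and satisfy $\mathfrak c=\aleph_2$. Let $B\in W$ be an infinite almost disjoint family. Then in $W$ there is a maximal ideal $\mathcal J\supseteq B\cup\mathrm{Fin}$ such that every $\mathbb M(\mathcal J)$-extension of $W$ is catching.*

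*Proof.* Work in $W$. For $R\subseteq\mathrm{Fin}\times\mathrm{Fin}$ and $x\subseteq\omega$, put
$$K(R,x)=\{Y\subseteq\omega:\text{no }(t,v)\in R\text{ has }t\subseteq Y\text{ and }v\subseteq x\}.$$
This set is compact and shrinks as $x$ grows. It is the intersection of the sets $K(R,v)$ over finite $v\subseteq x$.

For a collection $\mathcal K$ of compact subsets of $\mathcal P(\omega)$, let $\langle\mathcal K\rangle$ be the ideal generated by $\mathrm{Fin}\cup\bigcup\mathcal K$. Call $\mathcal K$ *admissible* if $\langle\mathcal K\rangle\cup B$ generates a proper ideal. The empty collection is admissible because $B$ is infinite and almost disjoint.

*Construction.* We define a continuous increasing sequence $\langle\mathcal K_\xi:\xi<\omega_2\rangle$ of admissible collections of size at most $\aleph_1$. There are two cases for its first term.

* **Case 1.** Some admissible $\mathcal K$ of size at most $\aleph_1$ has $B\subseteq\langle\mathcal K\rangle$. Take it as $\mathcal K_0$.
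* **Case 2.** There is no such collection. Put $\mathcal K_0=\emptyset$.

In Case 2, each $\langle\mathcal K_\xi\rangle$ will omit infinitely many members of $B$. Otherwise, adding the finitely many missing singletons $\{b\}$ would put us in Case 1.

List all compact subsets of $\mathcal P(\omega)$ as $\langle K_\xi:\xi<\omega_2\rangle$, and all subsets of $\mathrm{Fin}\times\mathrm{Fin}$ as $\langle R_\xi:\xi<\omega_2\rangle$. Call $R$ *ready at $\xi$* if $R=R_\eta$ for some $\eta<\xi$ and
$$K(R,\omega\setminus e)\in\mathcal K_\xi\quad\text{for all }e\in I_\xi.$$
Obtain $\mathcal K_{\xi+1}$ from $\mathcal K_\xi$ in two steps.

1. Add all the sets $K(R,c_\xi\setminus k)$, for $R$ ready at $\xi$ and $k<\omega$, provided the result is admissible.
2. Add $K_\xi$, provided the result is admissible.

Let $\mathcal K=\bigcup_\xi\mathcal K_\xi$, and let $\mathcal J$ be the ideal generated by $\langle\mathcal K\rangle\cup B$. By step 2, $\mathcal K$ is a maximal admissible collection. So it consists of exactly the compact subsets of $\mathcal J$. Since singletons are compact, $\mathcal J$ is a maximal ideal.

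*Reflection.* Let $\dot{\mathcal X}$ be an $\mathbb M(\mathcal J)$-name for a subset of $\mathrm{Fin}$. For large $\theta$, take $M\prec H(\theta)$ of size $\aleph_1$ that contains $B$, $\dot{\mathcal X}$ and all the sequences fixed in this section, and satisfies $\omega_1\subseteq M$. Then $\xi=M\cap\omega_2$ is an ordinal, and the ordinals obtained in this way contain a club. It suffices to show that $\xi$ is forced to handle $\dot{\mathcal X}$.

We have $\mathcal K\cap M=\mathcal K_\xi$. Since $\pi(\xi)<\xi$, we also have $I_\xi\in M$, and hence $I_\xi\subseteq M$. Finally, $\xi$ belongs to every club in $M$, so it handles every subset of $\mathrm{Fin}$ that lies in $M$.

**Claim.** The addition in step 1 is carried out at $\xi$.

Suppose not. Then $\omega$ is almost covered by finitely many members of $B$, finitely many sets $Z_i\in L_i\in\mathcal K_\xi$, and finitely many sets $Y_j\in K(R^j,c_\xi\setminus k)$, with each $R^j$ ready at $\xi$. By monotonicity we may use a single $k$. In Case 1 we may assume that no members of $B$ are used.

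All the $L_i$ and $R^j$ belong to $M$, as does $I_\xi$. By elementarity there is $\eta<\xi$ such that $\mathcal K_\eta$ contains every $L_i$ and every $K(R^j,\omega\setminus e)$ with $e\in I_\xi$.

Choose $b\in M$ with $b\notin\langle\mathcal K_\eta\rangle$ as follows. In Case 1, take $b=\omega$. In Case 2, $M$ contains infinitely many members of $B\setminus\langle\mathcal K_\eta\rangle$; take one that is not used in the cover. Since $B$ is almost disjoint, in both cases there is $l<\omega$ with
$$b\setminus l\subseteq\bigcup_iZ_i\cup\bigcup_jY_j.\tag{2}$$

For $x\subseteq\omega$, let $C_x$ be the compact set of those tuples in
$$\prod_iL_i\times\prod_jK(R^j,x)$$
whose union contains $b\setminus l$. It is the directed intersection of the sets $C_v$ over finite $v\subseteq x$.

Since $b\notin\langle\mathcal K_\eta\rangle$, we have $C_{\omega\setminus e}=\emptyset$ for every $e\in I_\xi$. By compactness, the family $\{v\in\mathrm{Fin}:C_v=\emptyset\}$ is $I_\xi$-large. It belongs to $M$, so $c_\xi$ catches it. Hence $C_{c_\xi\setminus k}=\emptyset$. This contradicts (2) and proves the Claim.

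*Conclusion.* Suppose $(s,u)\in\mathbb M(\mathcal J)$ forces that $\dot{\mathcal X}$ is $I_\xi$-large, and let $k<\omega$. Put
$$R=\{(t,v):\exists u'\in\mathcal J\ \ (s\cup t,u')\Vdash v\in\dot{\mathcal X}\}.$$
Then $R\in M$.

Let $e\in I_\xi$ and $Y\notin\mathcal J$. Some extension of $(s,u\cup(\omega\setminus Y))$ forces a particular $v$ disjoint from $e$ into $\dot{\mathcal X}$. This shows that $Y\notin K(R,\omega\setminus e)$. Thus $K(R,\omega\setminus e)\subseteq\mathcal J$, and this compact set belongs to $\mathcal K\cap M=\mathcal K_\xi$. So $R$ is ready at $\xi$.

By the Claim, $K(R,c_\xi\setminus k)\subseteq\mathcal J$, so this set omits $\omega\setminus u$. Hence there is $(t,v)\in R$, with witness $u'$, such that $t\cap u=\emptyset$ and $v\subseteq c_\xi\setminus k$. The condition $(s\cup t,u\cup u')$ extends $(s,u)$ and forces $v\in\dot{\mathcal X}$. By density, $\xi$ is forced to handle $\dot{\mathcal X}$. ∎

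## 6. Mad families: proof of Theorem A(1)

Let $A_0$ be a recursive partition of $\omega$ into infinitely many infinite sets. In $V_0$ we simultaneously define a tame iteration $\mathbb P$ of length $\omega_2$ and sets $a_\beta\in V_0$ for its coding stages. We maintain that:

* $A_\beta=A_0\cup\{a_\gamma:\gamma<\beta\text{ is a coding stage}\}$ is almost disjoint;
* $\mathbb P_\beta$ has size at most $\aleph_2$ and forces the extension to be catching.

By Lemma 4 each $\mathbb P_\beta$ is ccc, so it preserves $2^{\aleph_0}=2^{\aleph_1}=\aleph_2$. There are $\aleph_2$ nice names for objects of the three kinds below. Use standard bookkeeping to treat each such name, from each initial segment, at cofinally many stages. At stage $\beta$ we act as follows.

**(I) A poset on a subset of $\omega_1$.** Force with it if it is $\sigma$-centered, and force trivially otherwise.

**(II) A simple code $\tau$.** If $B_\tau$ is an infinite almost disjoint family in $V_0[G_\beta]$, force with $\mathbb M(\mathcal J)$ for an ideal $\mathcal J$ given by Lemma 9. Otherwise force trivially.

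**(III) An infinite set $\dot x\subseteq\omega$.** Let $I\in V_0$ be the set of finite unions of members of $A_\beta\cup\mathrm{Fin}$. This is a base. There is a club in $V_0$ whose members are forced to handle $\{\{m\}:m\in\dot x\}$. Choose $\xi$ in this club with $I_\xi=I$. Put $a_\beta=c_\xi$, and let stage $\beta$ code $a_\beta$.

Lemmas 8 and 9 and the choice of the $c_\xi$ maintain the induction. Let $N=V_0[G]$ be the final model and let $A=A_{\omega_2}$. The stages of type (I) ensure that $N\models\mathrm{MA}_\sigma$.

### The family $A$ is mad and $\Delta^1_{n+1}$

Let $x\in N$ be an infinite subset of $\omega$, treated at stage $\beta$. If $x$ is almost disjoint from every member of $A_\beta$, then $\{\{m\}:m\in x\}$ is $I$-large for the base $I$ used at that stage. So $a_\beta$ catches it, which means that $a_\beta\cap x$ is infinite. Thus $A$ is mad.

By Proposition 5, $A$ is $\Sigma^1_{n+1}$. So is its complement, because an infinite set $x$ lies outside $A$ exactly when some $a\in A$ with $a\ne x$ meets $x$ infinitely.

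### No simple set is mad

Let $B=B_\tau$ be an infinite almost disjoint family in $N$. The code $\tau$ and infinitely many members of $B$ appear at a bounded stage. Choose a later stage $\beta$ that treats $\tau$, and put $W=V_0[G_\beta]$.

By absoluteness, $B_\tau^W=B\cap W$, and this is an infinite almost disjoint family. So stage $\beta$ uses a maximal ideal $\mathcal J\supseteq B\cap W$ of $W$ and adds an infinite set $z$ almost disjoint from all members of $\mathcal J$. We show that $z$ is almost disjoint from every member of $B$.

Suppose that $y\in B$ and $y\cap z$ is infinite. Then $y$ is contained in no member of $\mathcal J$, and in particular $y\notin W$. Also, $z\subseteq^*Y$ for every $Y\in\mathcal P(\omega)^W\setminus\mathcal J$. Therefore
$$y\cap Y\text{ is infinite for all }Y\in\mathcal P(\omega)^W\setminus\mathcal J.\tag{3}$$

View $N$ as an extension of $W$ by $\mathbb Q=\mathbb P/G_\beta$. Choose a name $\dot y\in W$ for $y$, and a condition $p$ forcing that $\dot y\in B_\tau\setminus W$ and that $\dot y$ is contained in no member of $\mathcal J$. For $q\le p$ let
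$$Y_q=\{m:\exists r\le q\ (r\Vdash m\in\dot y)\}\in W.$$
Since $q\Vdash\dot y\subseteq Y_q$, we have $Y_q\notin\mathcal J$. By (3), for each $k$ the set
$$D_k=\{q\le p:\exists m\in y\setminus k\ (q\Vdash m\in\dot y)\}\in N$$
is dense below $p$. Since $p\Vdash\dot y\notin W$, so is the set $D$ of conditions that decide some bit of $\dot y$ differently from $y$.

By Lemma 3, $\mathbb Q$ is $\sigma$-centered in $N$. By $\mathrm{MA}_\sigma$, some filter $F\in N$ contains $p$ and meets $D$, all the $D_k$, and all the sets given by Lemma 6. Then $\dot y^F\in B$, $\dot y^F\ne y$, and $\dot y^F\cap y$ is infinite. This contradicts the almost disjointness of $B$.

So $B$ is not maximal. Together with Lemma 1(a), this proves Theorem A(1). ∎

## 7. Towers: proof of Theorem A(2)

In $V_0$ we have $\mathfrak p=\mathfrak c=\aleph_2$, so there is a maximal tower $\langle t_\xi:\xi<\omega_2\rangle$. Let $\mathbb P$ be a tame iteration of length $\omega_2$ whose coding stages code exactly the sets $t_\xi$, and whose other stages treat all tasks of type (I). Let $N=V_0[G]$. Then $N\models\mathrm{MA}_\sigma$, and the tower is $\Sigma^1_{n+1}$ by Proposition 5.

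All iterands have size at most $\aleph_1$. Hence every $\mathbb P_\alpha$ with $\alpha<\omega_2$ has a dense subset of size at most $\aleph_1$.

**The tower stays maximal.** Otherwise a condition in some such $\mathbb P_\alpha$ forces a name $\dot x$ to be an infinite pseudo-intersection. By counting, a single extension $q$ and a single $k$ satisfy $q\Vdash\dot x\setminus k\subseteq t_\xi$ for cofinally many $\xi$. Then $\{m:\exists r\le q\ (r\Vdash m\in\dot x)\}$ is an infinite pseudo-intersection in $V_0$, which is impossible.

**Every simple set in $N$ without a nonempty perfect subset has size at most $\aleph_1$.** Let $B_\tau$ be such a set. Choose $\alpha<\omega_2$ with $\tau\in W_1:=V_0[G_\alpha]$. By Lemmas 3 and 7, $B_\tau^N\subseteq W_1$.

Write $W_1=V_0[H]$, where $H$ is generic for a ccc poset on a subset of $\omega_1$. This poset and a name for $\tau$ belong to $V[G^0_\delta]$ for some $\delta<\omega_2$. The model $W_0=V[G^0_\delta][H]$ contains $\tau$ and satisfies CH.

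By the product lemma, $W_1$ is an extension of $W_0$ by $\mathbb P^0/G^0_\delta$. This poset is $\sigma$-centered in $N$ by Lemma 3. A second application of Lemma 7 gives $B_\tau^N\subseteq W_0$, so $|B_\tau^N|\le\aleph_1$.

**No simple set is a maximal tower.** A maximal tower in $N$ has size $\aleph_2$, by $\mathrm{MA}_\sigma$. It has no nonempty perfect subset, since on such a set strict almost containment would be a Borel well-founded relation of uncountable rank, contrary to [Ke, 31.1]. So it is not simple. Lemma 1(a) completes the proof. ∎

## 8. Reductions in ZFC: proof of Theorem C

By the Lusin–Suslin theorem, a Borel injection between Polish spaces maps $\boldsymbol\Pi^1_n$ sets to $\boldsymbol\Pi^1_n$ sets.

### Linear towers

Let $A$ be a $\boldsymbol\Sigma^1_{n+1}$ maximal linear tower. It is the projection of a $\boldsymbol\Pi^1_n$ set $Q\subseteq[\omega]^\omega\times[0,1]$, which need not be a function. Put
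$$g(x,\theta)=\{(m,j)\in\omega\times\omega:m\in x,\ j\le2^m(|x\cap m|+\theta)\}.$$
The set $g(x,\theta)$ projects onto $x$ and has finite vertical sections. The map $g$ is a Borel injection, so $g[Q]$ is $\boldsymbol\Pi^1_n$.

If $\theta'<\theta$, then $g(x,\theta')$ is strictly almost contained in $g(x,\theta)$. If $x'$ is strictly almost contained in $x$, then $|x\cap m|-|x'\cap m|\to\infty$. In that case $g(x',\theta')$ is strictly almost contained in $g(x,\theta)$ for all $\theta,\theta'$. Hence $g[Q]$ is a linear tower on $\omega\times\omega$.

An infinite pseudo-intersection of $g[Q]$ would have finite vertical sections. Its projection would then be an infinite pseudo-intersection of $A$. So $g[Q]$ is maximal, which proves C(1). ∎

### Hamel bases

**Lemma 10.** *Let $P\subseteq\mathbb R$ be nonempty, compact, perfect and linearly independent over the rationals. There is a Borel map $h:\mathbb R\times2^\omega\to P$ such that $x+h(x,z)$ determines $z$.*

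*Proof.* Let $\|\cdot\|$ denote distance to the nearest integer. We build reals $t_k$ and nonempty compact perfect sets $P_s$, for $s\in4^{<\omega}$, pairwise disjoint on each level. Start with $P_\emptyset=P$.

Given level $k$, choose four distinct points $p_{s,j}$, $j<4$, in each $P_s$. All these points together are rationally independent. By Kronecker's theorem there is a real $t_k$ with
$$\|t_kp_{s,j}-j/4\|<1/8\quad\text{for all }s\in4^k,\ j<4.$$
Choose disjoint sets $P_{s^\frown j}\subseteq P_s$ of diameter at most $2^{-k}$ whose points all satisfy the same inequality as $p_{s,j}$.

Given $(x,z)$, let $j_k$ be the least $j<4$ such that $\|t_kx+j/4-z(k)/2\|\le1/8$. Let $h(x,z)$ be the unique point of $\bigcap_kP_{\langle j_0,\dots,j_k\rangle}$. Then $h$ is Borel, and
$$\|t_k(x+h(x,z))-z(k)/2\|<1/4 .$$
This inequality determines $z(k)$. ∎

**Proposition 11.** *Assume $\boldsymbol\Pi^1_n$-FP. If some $\boldsymbol\Sigma^1_{n+1}$ Hamel basis has a nonempty perfect subset, then there is a $\boldsymbol\Pi^1_n$ Hamel basis.*

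*Proof.* Let $H$ be such a basis, and let $P\subseteq H$ be nonempty, compact and perfect. Let $F\subseteq\mathbb R\times\omega^\omega$ be a $\boldsymbol\Pi^1_n$ function with domain $H\setminus P$. Fix a Borel injection $\iota:\mathbb R\times\omega^\omega\to2^\omega$. By Lemma 10,
$$g(x,w)=x+h(x,\iota(x,w))$$
is a Borel injection. So $H'=P\cup g[F]$ is $\boldsymbol\Pi^1_n$.

The set $H'$ is obtained from $H$ by keeping $P$ and adding one element of $P$ to each other basis vector. Thus $g[F]$ maps bijectively onto the same basis of $\mathbb R/\operatorname{span}(P)$ as $H\setminus P$ does. Hence $H'$ is a Hamel basis. ∎

Now let $H$ be a $\Sigma^1_2(r)$ Hamel basis. By Kondô's theorem, $\boldsymbol\Pi^1_1$-FP holds. So we are done if $H$ has a nonempty perfect subset.

Otherwise $H\subseteq L[r]$, by the Mansfield–Solovay theorem. Then all reals lie in $L[r]$, so they have a $\Sigma^1_2(r)$-good well-order $\lhd$. Take a nonempty compact perfect rationally independent set $P$ [Ke, 19.2]. The set
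$$P\cup\bigl\{x:x\notin\operatorname{span}(P\cup\{y:y\lhd x\})\bigr\}$$
is a Hamel basis containing $P$, and it is $\boldsymbol\Sigma^1_2$ by goodness. Proposition 11 applies to it. This proves C(2). ∎

Schilhan [Sc] proved that there is a $\boldsymbol\Delta^1_2$ Hamel basis after the countable support iteration of Sacks forcing of length $\omega_2$ over $L$. By C(2), that model has a coanalytic Hamel basis, although $\mathfrak c=\aleph_2$ there.

### Functional projection

Assume $\boldsymbol\Sigma^1_{n+1}$-uniformization. Let $X$ be Polish and let $Q_0\subseteq X\times\omega^\omega$ be $\boldsymbol\Pi^1_n$. Given a $\boldsymbol\Pi^1_n$ set $Q_k\subseteq X\times(\omega^\omega)^{k+1}$, uniformize it in its last coordinate by a $\boldsymbol\Sigma^1_{n+1}$ function $f_k$. Then write the graph of $f_k$ as the projection of a $\boldsymbol\Pi^1_n$ set $Q_{k+1}\subseteq X\times(\omega^\omega)^{k+2}$. The set
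$$F=\{(x,\langle w_k:k<\omega\rangle):\forall k\ (x,w_0,\dots,w_k)\in Q_k\}$$
is $\boldsymbol\Pi^1_n$.

Every member of $F$ satisfies $w_k=f_k(x,w_0,\dots,w_{k-1})$ for all $k$, so $F$ is a function. For $x$ in the projection of $Q_0$, this recursion is defined at every step and produces a member of $F$. So $F$ and $Q_0$ have the same projection, which proves C(3). ∎

In $L$ and in $L[U]$, $\boldsymbol\Sigma^1_m$-uniformization holds for all $m\ge2$. Thus C(3) includes the known FP theorems for both models.

## 9. What remains open

We do not know whether large cardinals are needed in Corollary B for $n\ge3$. For $n\geq2$, our methods do not decide the reduction for maximal independent families, maximal ideal independent families or Hausdorff gaps. At those levels they answer the Hamel basis question of [FKLM] only for bases that have a perfect subset.
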